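\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\begin{document}

\title[Collisions in Bose and Fermi gases]{On the behavior at collisions of Bose and Fermi gases with inverse square cores in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced density matrices of a quantum gas are studied near $k$-particle collisions. The interaction is superstable and has an inverse square core of arbitrary strength, and the chemical potential is arbitrary. At every positive temperature, and uniformly in the volume, the $k$-particle density matrix is proved to factorize into the lowest homogeneous solutions of the isolated $k$-body problem and a strictly positive contact matrix. At zero temperature, exchange symmetry is shown to produce an Almgren type monotonicity formula for the correlation functions, with constants independent of the number of particles. It yields the exact asymptotics at collisions of ground states with infinitely many bosons or fermions.
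\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how a quantum gas with arbitrarily many particles behaves when $k$ of them collide.

Consider first $k$ isolated particles in $\R^d$, $d\geq3$, which are identical bosons or fermions with $q\geq1$ spin states. Spin variables are omitted from the notation, and integrals include the sum over them. For $g\geq0$, $n=dk$ and $X=(x_1,\dots,x_k)\in\R^n$, let
$$
\mathcal L_k=-\Delta+\sum_{i<j}\frac{g}{|x_i-x_j|^2}.
$$
On functions with the symmetry required by the statistics, the angular part of $\mathcal L_k$ has eigenvalues $0\leq\mu_{k,1}\leq\mu_{k,2}\leq\cdots\to\infty$ and $L^2(\mathbb S^{n-1})$-orthonormal eigenfunctions $\psi_i$. They give the homogeneous solutions
\begin{equation}\label{eq:P}
P_i(X)=|X|^{\gamma_{k,i}}\psi_i\Big(\frac X{|X|}\Big),\qquad
\gamma_{k,i}=-\frac{n-2}2+\sqrt{\Big(\frac{n-2}2\Big)^2+\mu_{k,i}},
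\end{equation}
of $\mathcal L_kP=0$. Felli, Ferrero and Terracini \cite{FFT} proved that every nontrivial $H^1$-solution of a suitable perturbation of this equation is asymptotic at the origin to a nonzero homogeneous combination of the $P_i$.

In physics such few-body information is used in a much stronger form. When $k$ particles of a macroscopic system meet, the state is assumed to factorize into a solution of the isolated $k$-body problem and a state of the remaining particles. The density and the temperature should enter only through finitely many numbers, called \emph{contacts}. This assumption underlies the relations of Kimball \cite{Kim} and Tan \cite{Tan}, their three-body versions \cite{WL}, and the generalized contact formalism \cite{WBB}. It is also the leading term of the nonrelativistic operator product expansion \cite{BP}, in which $\gamma_{k,i}+n/2$ are the scaling dimensions \cite{NS}. We prove it for gases with an inverse square core, with no smallness condition.

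The pair potential is $v+w$, with $v$ singular and $w$ bounded. Fix $K\geq1$ and $\e\in(0,1)$. The core $v(x)=v(|x|)$ is of class $C^1$ for $|x|>0$, is nonincreasing in $|x|$, vanishes for $|x|\geq1$, and satisfies
\begin{equation}\label{V}\tag{$\bf V$}
\Big|v(r)-\frac g{r^2}\Big|\leq Kr^{-2+\e},\qquad r|v'(r)|\leq 2v(r)+Kr^\e(1+v(r)),\qquad 0<r\leq1.
\end{equation}
The function $w\in C^1(\R^d)$ is even and superstable:
\begin{equation}\label{W}\tag{$\bf W$}
|w(x)|+|\nabla w(x)|\leq K\langle x\rangle^{-2d},\qquad
\sum_{1\leq i<j\leq N}w(x_i-x_j)\geq\frac1K\sum_Qn_Q^2-KN
\end{equation}
for all finite configurations. Here $n_Q$ is the number of points in the unit lattice cube $Q$. These conditions cover $ge^{-|x|}|x|^{-2}$ and, with $g=0$, the Yukawa potential. They also allow attractive wells and, for $d=3$, van der Waals tails. The sign of $g$ is forced: if $g<0$, scaling a Slater determinant shows that the $N$-particle energy is unbounded below for large $N$.

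Let $\Omega\subset\R^d$ be bounded and open. Let $U\in C^1(\R^d)$, with $|U|+|\nabla U|\leq K$, be the external potential minus the chemical potential. On the Fock space $\mathcal F$ over $L^2(\Omega;\mathbb C^q)$ we define, as a quadratic form with Dirichlet conditions,
$$
\HH=\bigoplus_{N\geq0}(-\Delta+V_N),\qquad V_N=\sum_{j=1}^NU(x_j)+\sum_{1\leq i<j\leq N}(v+w)(x_i-x_j).
$$
By \eqref{W}, $e^{-\HH/T}$ has finite trace for all $T>0$. The \emph{equilibrium state} at temperature $T>0$ is $\varrho=e^{-\HH/T}/\Tr e^{-\HH/T}$. An equilibrium state at $T=0$, or \emph{ground state}, is any density matrix $\varrho$ which commutes with $N$ and is supported in the eigenspace of $E_0=\min\operatorname{spec}\HH$. For an $N$-particle function $\Psi$ put
$$
a(X)\Psi=\sqrt{N!/(N-k)!}\ \Psi(X,\cdot),
$$
with $a(X)\Psi=0$ if $N<k$. The $k$-particle density matrix of $\varrho$, extended by zero outside $\Omega^k$, is
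$$
\Gamma_k(X,X')=\Tr\big[a(X)\varrho\,a(X')^*\big].
$$
Every sequence of equilibrium states with $T\leq K$ has a subsequence along which all the $\Gamma_k$ converge locally in trace norm, see Corollary \ref{c:compact}. The limit families $(\Gamma_k)_{k\geq1}$ are called \emph{limit states}. Thermodynamic limits are those for which $\Omega$ invades $\R^d$.

The earlier results known to us are of two kinds. For a fixed number of particles, collisions have been studied since Kato's work \cite{Kato}; see \cite{HHS,FHHS,FS} for Coulomb potentials and \cite{FFT} for inverse square ones. The estimates there depend on $N$ and on the total energy, so they are lost in the thermodynamic limit. For infinite systems, density matrices were constructed at small activity by Ginibre \cite{Gin}, and quantum versions of Ruelle's superstability bounds \cite{Rue} were obtained in \cite{ENP,Park1,Park2}. These works give volume independent upper bounds, but do not identify the rate or the profile at a collision.

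For $\gamma\in\{\gamma_{k,i}\}_i$ and a matrix $\mathcal C$ indexed by $\{i:\gamma_{k,i}=\gamma\}$, we consider the estimate
\begin{equation}\label{eq:main}
\Big\|\lambda^{-2\gamma}\Gamma_k(\lambda X,\lambda X')-\sum_{i,j}\mathcal C_{ij}P_i(X)\overline{P_j(X')}\Big\|_{\mathfrak S_1(L^2(B_1))}\leq C\lambda^\delta,\qquad 0<\lambda\leq1.
\end{equation}
The norm is the trace norm of the operator with the given kernel, which also controls the diagonal in $L^1(B_1)$. We write $B_r$ and $b_r$ for the balls of radius $r$ centered at $0$ in $\R^n$ and in $\R^d$. A constant is called \emph{uniform} if it depends only on $d,q,g,\e,K,k$. In particular it does not depend on $\Omega$.

\begin{Theorem}\label{t:main}
Assume \eqref{V} and \eqref{W}, and let $k\geq1$. There are uniform constants $\delta,C>0$ such that the following holds for every $\Omega\supset b_2$ and every equilibrium state at temperature $T\in[0,K]$.
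\begin{itemize}
\item[(i)] Estimate \eqref{eq:main} holds with $\gamma=\gamma_{k,1}$ and a Hermitian matrix $0\leq\mathcal C\leq C$.
\item[(ii)] If $T\geq1/K$, then $\mathcal C\geq1/C$.
\end{itemize}
The same conclusions hold for limits of such states.
\end{Theorem}

Since $K$ is arbitrary, all positive temperatures and all chemical potentials are covered. Thus, in every phase, the order of vanishing is the lowest one allowed by the $k$-body problem, and every profile of that order is present. For instance, the spherical average of the pair correlation function of a translation invariant limit state behaves, in the $L^1$ sense, like a positive multiple of $|x_1-x_2|^{2\gamma_{2,1}}$, where
$$
\gamma_{2,1}=-\tfrac{d-2}2+\sqrt{\big(l+\tfrac{d-2}2\big)^2+\tfrac g2},
$$
with $l=1$ for spinless fermions and $l=0$ otherwise.

At $T=0$ the matrix in (i) may vanish, and one has to exclude that $\Gamma_k$ vanishes to infinite order. Define
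$$
M_k(r)=\int_{B_r}\Gamma_k(X,X)\,dX,\qquad H_k(r)=r^{1-n}M_k'(r),\qquad \mathcal N_k(r)=\frac{rH_k'(r)}{2H_k(r)}.
$$
The function $\mathcal N_k$ is the analogue, for correlation functions, of Almgren's frequency \cite{Alm,GL}.

\begin{Theorem}\label{t:mono}
Assume \eqref{V} and \eqref{W}, and let $k\geq1$. There are uniform constants $r_0\in(0,1)$ and $C>0$ such that every ground state has the following properties.
\begin{itemize}
\item[(i)] If $\Omega\supset b_2$ and $M_k(r_0)>0$, then $H_k>0$ on $(0,r_0]$, and $e^{Cr^\e}(\mathcal N_k(r)+1)$ is positive and nondecreasing there.
\item[(ii)] If $R\geq1$, $\Omega\supset b_{2R}$ and $M_k(R)\geq M_0>0$, then $H_k(r_0)\geq1/C'$ and $\mathcal N_k\leq C'$ on $(0,r_0]$. The constant $C'$ is uniform apart from its dependence on $R$ and $M_0$.
\end{itemize}
\end{Theorem}

The next theorem is the counterpart of \cite[Theorem 1.1]{FFT} for infinitely many particles.

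\begin{Theorem}\label{t:ground}
Assume \eqref{V} and \eqref{W}. Let $(\Gamma_j)_j$ be a limit of ground states in domains containing $b_{2R}$, $R\geq1$, and suppose that $M_k(R)>0$. Then \eqref{eq:main} holds for some $\gamma\in\{\gamma_{k,i}\}_i$, some $\delta,C>0$, and some matrix $\mathcal C\geq0$ with $\mathcal C\neq0$. The exponent $\gamma$ is at most the constant $C'$ of Theorem \ref{t:mono} for $M_0=M_k(R)/2$.
\end{Theorem}

In a thermodynamic limit with positive density, the hypothesis $M_k(R)>0$ holds for every $k$ once $R$ is large, because $N(N-1)\cdots(N-k+1)\geq N-k+1$.

\begin{Corollary}\label{c:bose}
Consider spinless bosons in a connected domain. Under the assumptions of Theorem \ref{t:mono} (ii), the contact in Theorem \ref{t:main} (i) is bounded below by a positive constant which depends only on $v,w,K,k,R,M_0$.
\end{Corollary}

We do not determine which eigenvalue is selected by a fermionic ground state. Nonintegrable tails and zero range interactions are not covered.

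The proofs regard $X\mapsto a(X)\varrho^{1/2}$ as a Hilbert space valued solution of an elliptic equation in $\R^n$. The remaining particles act as an operator valued potential. This potential has the same scaling as the Laplacian, and its radial derivative is of order $|x-y|^{-3}$, so it is not a perturbation in the sense of \cite{FFT}. Three observations replace the perturbative argument. First, exchange symmetry cancels the cubic singularity and leaves a term with a favorable sign. Second, the remaining particles decouple as soon as $(k+1)$-particle collisions are rarer than $k$-particle ones, which permits a downward induction on $k$. Third, at positive temperature any lowest profile can be inserted into the gas at a bounded cost in energy.

Section \ref{s:loc} collects the volume independent bounds. Sections \ref{s:poho} and \ref{s:freq} contain the Pohozaev-type inequality and the proof of Theorem \ref{t:mono}. The decoupling estimate is proved in Section \ref{s:dec}. It is used in Section \ref{s:blow} to obtain Theorem \ref{t:main} (i), Theorem \ref{t:ground} and Corollary \ref{c:bose}. Theorem \ref{t:main} (ii) is proved in Section \ref{s:pos}.

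\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $\langle x\rangle=(1+|x|^2)^{1/2}$ and $t_\pm=\max\{\pm t,0\}$. The Schatten classes are $\mathfrak S_p$, and $d\Gamma(h)=\sum_jh_j$.
\item[-] $\|\cdot\|_{B_r}$ is the norm of $L^2(B_r)$, also for vector valued functions.
\item[-] $a(u)=\int\overline{u(X)}\,a(X)\,dX$.
\item[-] Unless otherwise stated, $c$ and $C$ are uniform positive constants. In Sections \ref{s:loc}--\ref{s:freq} they may also depend on a fixed $R\geq1$. In the later estimates $R=1$.
\end{itemize}

\section{Localization and Hardy type inequalities}\label{s:loc}

We first bound the energy near the origin by the excitation energy of the whole system. The tool is localization in Fock space \cite{DG,Lew}.

\begin{Lemma}\label{l:loc}
There are constants $c_1,C_1>0$ and a smooth function $\theta:\R^d\to(0,1]$, equal to $1$ on $b_{2R+4}$, comparable to $\langle x\rangle^{-d-1}$ and satisfying $|\nabla\theta|\leq C\theta$, with the following property. Let $\theta_Q$ be the value of $\theta$ at the center of $Q$, and
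$$
\K=\sum_j\nabla_j^*\theta(x_j)\nabla_j+c_1\sum_Q\theta_Qn_Q^2,\qquad \HH'=\HH-\tfrac12\K+C_1.
$$
Then $\K\leq\HH-E_0+C_1$, and $\Tr e^{-\HH'/T}\leq\Tr e^{-\HH/T}$ for $0<T\leq K$.
\end{Lemma}

\begin{pf}
Take a smooth $\varphi:\R^d\to(0,\pi/2]$ equal to $\pi/2$ on $b_1$ and to $|x|^{-(d+1)/2}$ outside $b_2$. For $0<\tau\leq1/(2R+4)$ put $\chi=\sin\varphi(\tau\,\cdot)$, $\eta=\cos\varphi(\tau\,\cdot)$ and $\theta=\chi^2$. With constants independent of $\tau$, we have $|\chi\Delta\chi|+|\eta\Delta\eta|\leq C\theta$ and
\begin{equation}\label{eq:slow}
|\theta(x)-\theta(y)|\leq C\min\{1,\tau|x-y|\}\langle x-y\rangle^{(d+1)/2}\chi(x)\chi(y).
\end{equation}
The map $f\mapsto(\eta f,\chi f)$ induces an isometry $J:\mathcal F\to\mathcal F\otimes\mathcal F$. Writing $\eta_j=\eta(x_j)$, and similarly for other functions, we have
$$
\HH-J^*(\HH\otimes1)J=d\Gamma(\nabla^*\theta\nabla+\theta U+\eta\Delta\eta)+\sum_{i<j}(1-\eta_i^2\eta_j^2)(v+w)(x_i-x_j).
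$$
The contribution of $v$ is nonnegative. Let $S=\sum_j\theta_j$, $\Sigma=\sum_Q\theta_Qn_Q^2$ and $u=1-\eta^4$, so that $\theta\leq u\leq2\theta$. Apply \eqref{W} to the points with $u_j>t$ and integrate over $t\in(0,1)$. This gives
$$
\sum_{i<j}\min\{u_i,u_j\}\,w(x_i-x_j)\geq4c_1\Sigma-2KS,
$$
with $c_1>0$ independent of $\tau$. Moreover $|1-\eta_i^2\eta_j^2-\min\{u_i,u_j\}|\leq|\theta_i-\theta_j|$. By \eqref{eq:slow} and Young's inequality on $\mathbb Z^d$,
$$
\sum_{i<j}|\theta_i-\theta_j||w(x_i-x_j)|\leq C\,\Sigma\sum_{z\in\mathbb Z^d}\min\{1,\tau\langle z\rangle\}\langle z\rangle^{\frac{d+1}2-2d}.
$$
We fix $\tau$ so small that the right hand side is at most $2c_1\Sigma$. By Schwarz's inequality,
\begin{equation}\label{eq:S}
S^2\leq\Big(\sum_j\theta_j\langle x_j\rangle^{1/4}\Big)^2\leq C\Sigma .
\end{equation}
Hence $\HH\geq J^*(\HH\otimes1)J+\K-C$, which proves the first claim.

Let $h_0=-\frac12\Delta+\langle x\rangle^{1/4}$ with Dirichlet conditions in $\Omega$. By \eqref{eq:S},
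$$
J^*(1\otimes d\Gamma(h_0))J=d\Gamma(\chi h_0\chi)\leq\tfrac12\K+C.
$$
Therefore $\HH-\frac12\K+C\geq J^*(\HH\otimes1+1\otimes d\Gamma(h_0))J$. Since $h_0\geq1$ and $\Tr e^{-h_0/K}$ is bounded by its finite value on $\R^d$, we have $\Tr e^{-d\Gamma(h_0)/T}\leq C$ for $T\leq K$. The second claim follows from the min-max principle, after enlarging $C_1$.
\end{pf}

We keep the notation $S=\sum_j\theta(x_j)$. Hardy's inequality on a ball, applied in each variable, and \eqref{eq:S} give
\begin{equation}\label{eq:hardy1}
S^2+\sum_j\frac{1_{\{|x_j-x|<3\}}}{|x_j-x|^2}\leq C(\K+1)\qquad\text{for }|x|\leq2R.
\end{equation}
By extension to $\R^n$ and Hardy's inequality in the variable $x_i-x_j$, we also have
\begin{equation}\label{eq:hardy2}
\int_{B_r}\frac{|u|^2}{|x_i-x_j|^2}\leq C\int_{B_r}\big(|\nabla u|^2+r^{-2}|u|^2\big).
\end{equation}

Write $\varrho=\sum_\alpha p_\alpha|e_\alpha\rangle\langle e_\alpha|$, where $p_\alpha>0$, $\HH e_\alpha=E_\alpha e_\alpha$, and the $e_\alpha$ are orthonormal and have definite particle numbers. Let $\mathcal H$ be the space of Hilbert--Schmidt operators from the closed span of the $e_\alpha$ into $\mathcal F$, with norm $|\cdot|$. Operators on $\mathcal F$ act on $\mathcal H$ by left multiplication. For $0<s\leq1$ set $\Phi_s=k\sum_jv(x_j)1_{\{|x_j|>s\}}$, and define self-adjoint operators on $\mathcal H$ by
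$$
A\xi=\HH\xi-\xi\HH,\qquad A'\xi=\HH'\xi-\xi\HH,\qquad A_s\xi=(\HH+\Phi_s)\xi-\xi\HH .
$$
Their quadratic forms are defined on the space $\mathcal D$ of those $\xi$ for which $|\HH|^{1/2}\xi$ and $\xi|\HH|^{1/2}$ belong to $\mathcal H$. Bounded functions of $A_s$ preserve $\mathcal D$. As forms on $\mathcal D$,
\begin{equation}\label{eq:KA}
\tfrac12\K\leq A+C_1+A'_-\leq A_s+C_1+A'_- .
\end{equation}
For $T=0$ we have $A'\geq0$ and $A_s\geq0$. For $T>0$ their negative parts are controlled by
$$
|\xi|_*=\|\xi\varrho^{-1/4}\|_{\mathfrak S_4}.
$$

\begin{Lemma}\label{l:thermal}
Let $0<T\leq K$, $E\geq0$ and $\widetilde A\in\{A',A_s\}$. Then
$$
\langle\xi,\widetilde A_-\xi\rangle\leq E|\xi|^2+2Te^{-E/(2T)}|\xi|_*^2 .
$$
\end{Lemma}

\begin{pf}
Let $\widetilde\HH$ be $\HH'$ or $\HH+\Phi_s$, accordingly. In both cases $\Tr e^{-\widetilde\HH/T}\leq Z:=\Tr e^{-\HH/T}$. By H\"older's inequality,
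$$
|e^{-\widetilde A/(4T)}\xi|=Z^{-1/4}\big\|e^{-\widetilde\HH/(4T)}\xi\varrho^{-1/4}\big\|_{\mathfrak S_2}\leq|\xi|_*.
$$
It remains to use $t_-\leq E+2Te^{-(t+E)/(2T)}$.
\end{pf}

Section \ref{s:pos} requires estimates for perturbations of $\varrho$ with bounded energy transfer. For $0<\ell\leq1$, let $\mathcal O_\ell$ be the set of operators $O$ on $\mathcal F$ whose $j$-fold commutator with $\HH$ has norm at most $\ell^{-2j}$ for every $j\geq0$. It contains the identity. If $O\in\mathcal O_\ell$, then
\begin{equation}\label{eq:O}
O':=\ell^2[\HH,O]\in\mathcal O_\ell,\qquad A(O\varrho^{1/2})=\ell^{-2}O'\varrho^{1/2},\qquad\|e^{z\HH}Oe^{-z\HH}\|\leq e^{|z|/\ell^2}.
\end{equation}
Moreover $O$ changes the energy by at most $\ell^{-2}$. Hence all moments of $\HH$ and of $N$ are finite in the vector $O\varrho^{1/2}$.

\begin{Lemma}\label{l:moments}
Let $N_\ell$ be the number of particles in $b_\ell$. For all $j\geq1$ and $O\in\mathcal O_\ell$,
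$$
\Tr(\varrho\K)\leq C,\qquad \Tr(\varrho S^j)\leq C_j,\qquad \Tr(O\varrho O^*N_\ell^j)\leq C_j,
$$
with constants independent of $\ell$ and $O$.
\end{Lemma}

\begin{pf}
The first bound follows from \eqref{eq:KA} and Lemma \ref{l:thermal} with $\xi=\varrho^{1/2}$.

For the other two, let either $\zeta=\theta$ and $\ell=1$, or $\zeta=\min\{1,(2-|x|/\ell)_+\}^2$. Put $Y=\sum_j\zeta(x_j)$. In both cases $|\nabla\zeta|^2\leq C\ell^{-2}\zeta$, and $Y\leq C\ell^2(\K+1)$ by \eqref{eq:hardy1}. Define
$$
f_m=\min\{1,(2^{-m}Y-1)_+\},\qquad y_m=\sup_{O\in\mathcal O_\ell}|f_mO\varrho^{1/2}|^2\leq1.
$$
Then $|\nabla f_m|^2\leq C\ell^{-2}2^{-m}f_{m-1}^2$. For $\xi=O\varrho^{1/2}$, \eqref{eq:O} gives
$$
\langle f_m\xi,Af_m\xi\rangle=\Re\langle f_m\xi,f_mA\xi\rangle+\langle\xi,|\nabla f_m|^2\xi\rangle\leq\ell^{-2}(y_m+C2^{-m}y_{m-1}).
$$
If $T>0$ we also have $|f_m\xi|_*\leq1$. So \eqref{eq:KA} and Lemma \ref{l:thermal} yield
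$$
2^my_m\leq C\big((1+E)y_m+2^{-m}y_{m-1}+e^{-E/(2K)}\big).
$$
Choosing $E=c2^m$ with $c$ small, we get $y_m\leq C4^{-m}y_{m-1}+Ce^{-c'2^m}$ for large $m$. Thus $y_m\leq C_j2^{-jm}$ for all $j$, and all moments of $Y$ are bounded.
\end{pf}

\begin{Corollary}\label{c:compact}
The restrictions to $(b_R)^k$ of the density matrices $\Gamma_k$ of all equilibrium states with $T\leq K$ form a relatively compact set in $\mathfrak S_1$.
\end{Corollary}

\begin{pf}
The traces are bounded by Lemma \ref{l:moments}. Let $\pi$ project onto the Neumann modes of $b_R$ with eigenvalue at most $E$. The operator $Y=d\Gamma(1_{b_R}-\pi)$ commutes with $N_R=d\Gamma(1_{b_R})\leq S$, and $Y\leq N_R$, $Y\leq\K/E$. Hence
$$
\Tr\big[\Gamma_k(1_{b_R}^{\otimes k}-\pi^{\otimes k})\big]\leq k\Tr(\varrho YN_R^{k-1})\leq k\big(\Tr\varrho Y\big)^{1/2}\big(\Tr\varrho N_R^{2k-1}\big)^{1/2}\leq CE^{-1/2}.
$$
Since $\pi$ has finite rank, the claim follows.
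\end{pf}

\section{A Pohozaev-type inequality}\label{s:poho}

From now on $\Omega\supset b_{2R}$. For $O\in\mathcal O_\ell$ we introduce the $\mathcal H$-valued functions
$$
F(X)=F_k(X)=a(X)O\varrho^{1/2},\qquad F'_k(X)=a(X)O'\varrho^{1/2}.
$$
If $O=1$, then $F_k'=0$ and $\Gamma_k(X,X')=\langle F(X'),F(X)\rangle$. The positions of the remaining particles are denoted by $y_j$. For $\phi\geq0$,
\begin{equation}\label{eq:next}
\Big\langle F_k(X),\sum_j\phi(y_j)F_k(X)\Big\rangle=\int\phi(y)|F_{k+1}(X,y)|^2\,dy.
\end{equation}
Let $\Phi(X)=\sum_{i\leq k}\sum_j(v+w)(x_i-y_j)$. Separating the first $k$ variables in \eqref{eq:O}, we obtain
\begin{equation}\label{eq:F}
-\Delta F+\big(V_k(X)+\Phi(X)+A\big)F=\ell^{-2}F_k'\qquad\text{in }B_{2R}.
\end{equation}
Here $F\in H^1(B_{2R};\mathcal H)\cap L^2(B_{2R};\mathcal D)$, and all functions in $H^1_0(B_{2R};\mathcal H)\cap L^2(B_{2R};\mathcal D)$ are admissible tests. They need no symmetry between $X$ and the $y_j$, because the form of $-\Delta+V_N$ is invariant under permutations.

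Put $V^v(X)=\sum_{i<j\leq k}v(x_i-x_j)$. Since $\Phi(X)\geq-CS\geq-\frac14\K-C$, \eqref{eq:KA} gives
\begin{equation}\label{eq:coer}
V_k+\Phi+A\geq V^v+\tfrac14\K-C-A'_-\qquad\text{on }B_{2R}.
\end{equation}

In the rest of this section and in the next one, $T=0$ and $O=1$. Let
$$
e=|\nabla F|^2+\langle F,(V_k+\Phi+A)F\rangle,\qquad I(r)=\int_{B_r}e\,dX.
$$
By \eqref{eq:coer},
\begin{equation}\label{eq:Ibelow}
\int_{B_r}\big(|\nabla F|^2+V^v|F|^2\big)\leq I(r)+CM_k(r).
\end{equation}

\begin{Theorem}\label{t:poho}
For a.e. $r\in(0,2R)$ we have $I(r)=\Re\int_{\partial B_r}\langle F,\partial_rF\rangle$ and
\begin{equation}\label{eq:poho}
rI'(r)\geq(n-2)I(r)+2r\int_{\partial B_r}|\partial_rF|^2+\frac12\int_{B_r}\langle F,\K F\rangle-Cr^\e I(r)-CM_k(r).
\end{equation}
\end{Theorem}

\begin{pf}
Let $f\geq0$ be smooth, nonincreasing, constant near $0$ and supported in $[0,2R)$. The identity follows by testing \eqref{eq:F} with $f(|X|)F$ and letting $f\to1_{[0,r]}$.

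To prove \eqref{eq:poho}, let $\Psi=e_\alpha$ have $N\geq k$ particles. For each $k$-element set $J\subset\{1,\dots,N\}$ put $f_J=f(|X_J|)$, where $X_J=(x_i)_{i\in J}$. Consider the vector field $Z$ on $\R^{dN}$ with components
$$
Z_i=x_i\sum_{J\ni i}f_J .
$$
It is smooth, Lipschitz and equivariant under permutations. In particular $|Z_i-Z_j|\leq C_{N,f}|x_i-x_j|$. Its flow preserves $\Omega^N$, and composition with the flow preserves the symmetry class of $\Psi$. Since $\Psi$ minimizes the form of $\HH-E_0$, the inner variation vanishes:
\begin{equation}\label{eq:inner}
\int\big(|\nabla\Psi|^2+(V_N-E_0)|\Psi|^2\big)\operatorname{div}Z-2\Re\langle\nabla\Psi,DZ\,\nabla\Psi\rangle+(Z\cdot\nabla V_N)|\Psi|^2=0.
\end{equation}
Differentiation under the integral is justified by the bound on $Z_i-Z_j$, by $|v'(r)|\leq Cr^{-3}$ and by Hardy's inequality.

Fix $i\neq j$ and let $r_{ij}=|x_i-x_j|$. Let $\varphi(t)$ be the sum of $f\big((t^2+|X_{J'}|^2)^{1/2}\big)$ over the $(k-1)$-element sets $J'$ containing neither $i$ nor $j$. With $\varphi_i=\varphi(|x_i|)$ and $\varphi_j=\varphi(|x_j|)$,
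$$
(Z_i-Z_j)\cdot(x_i-x_j)=r_{ij}^2\Big(\sum_{J\ni i,j}f_J+\frac{\varphi_i+\varphi_j}2\Big)+\frac12(\varphi_i-\varphi_j)(|x_i|^2-|x_j|^2).
$$
The last term is nonpositive because $\varphi$ is nonincreasing. As $v'\leq0$, it follows that
\begin{equation}\label{eq:exchange}
Z\cdot\nabla\big[v(x_i-x_j)\big]\geq r_{ij}v'(r_{ij})\Big(\sum_{J\ni i,j}f_J+\frac12\sum_{\#(J\cap\{i,j\})=1}f_J\Big).
\end{equation}
Insert \eqref{eq:exchange} into \eqref{eq:inner}. Each set $J$ now contributes an integrable term, and all these contributions are equal. Multiplying by $k!\,p_\alpha$ and summing over $\alpha$, we find
$$
\int e\,(nf+|X|f')-2f|\nabla F|^2-2|X|f'|\partial_rF|^2+f\langle F,(X\cdot\nabla V_k+\widetilde\Phi)F\rangle\,dX\leq0,
$$
where
$$
\widetilde\Phi=\sum_{i\leq k}\sum_j\Big(\tfrac12|x_i-y_j|\,v'(|x_i-y_j|)+x_i\cdot\nabla w(x_i-y_j)\Big).
$$
Letting $f\to1_{[0,r]}$ we get, for a.e. $r$,
$$
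rI'\geq(n-2)I+2r\int_{\partial B_r}|\partial_rF|^2+\int_{B_r}\big\langle F,(2A+2V_k+X\cdot\nabla V_k+2\Phi+\widetilde\Phi)F\big\rangle.
$$
By \eqref{V}, $2V_k+X\cdot\nabla V_k\geq-Cr^\e V^v-C$ on $B_r$. Also $2v(t)+\frac12tv'(t)\geq-C1_{\{t\leq1\}}$, so that $2\Phi+\widetilde\Phi\geq-CS\geq-\frac12\K-C$. Finally $2A\geq\K-2C_1$. These bounds and \eqref{eq:Ibelow} give \eqref{eq:poho}.
\end{pf}

\section{The Almgren type frequency function}\label{s:freq}

Write $H=H_k$, $M=M_k$ and $D(r)=r^{2-n}I(r)$. Since $H(r)=r^{1-n}\int_{\partial B_r}|F|^2$ and $F\in H^1$, these functions are locally absolutely continuous. Theorem \ref{t:poho} and Schwarz's inequality give
\begin{equation}\label{eq:HD}
H'=\frac{2D}r,\qquad D'\geq\nu+r^{1-n}\Big(\frac12\int_{B_r}\langle F,\K F\rangle-CM\Big)-Cr^{\e-1}D,
\end{equation}
where $\nu=2r^{2-n}\int_{\partial B_r}|\partial_rF|^2$ satisfies $\nu H\geq2D^2/r$. In particular $\mathcal N_k=D/H$.

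\begin{Lemma}\label{l:freq}
There is $r_0\in(0,1)$ such that, on $(0,r_0]$, the function $rH(r)$ is nondecreasing and $M\leq r^nH$. Where $H>0$ in this interval, $\mathcal N_k\geq-\frac12$ and
\begin{equation}\label{eq:Nprime}
\mathcal N_k'(r)\geq c\,\frac{M_{k+1}(r)}{r^{n+1}H_k(r)}-Cr^{\e-1}\big(\mathcal N_k(r)+1\big)\qquad\text{a.e.}
\end{equation}
\end{Lemma}

\begin{pf}
Poincar\'e's inequality with a boundary term reads $M\leq C(r^2\int_{B_r}|\nabla F|^2+r^nH)$. By \eqref{eq:Ibelow}, it implies $M\leq Cr^n(D+H)$ for small $r$. Using \eqref{eq:Ibelow} again,
$$
D\geq-Cr^{2-n}M\geq-Cr^2(D+H).
$$
Hence $D\geq-H/2$ on $(0,r_0]$ if $r_0$ is small. Then $(rH)'=H+2D\geq0$, and $M(r)=\int_0^rt^{n-1}H\,dt\leq r^nH(r)$.

By \eqref{eq:hardy1} and \eqref{eq:next},
$$
\int_{B_r}\langle F,(\K+1)F\rangle\geq cr^{-2}M_{k+1}(r).
$$
Now \eqref{eq:Nprime} follows from \eqref{eq:HD} and $\mathcal N_k'=D'/H-2D^2/(rH^2)$.
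\end{pf}

\begin{pfn}{Theorem \ref{t:mono}}
(i) Use Lemma \ref{l:freq} with $R=1$. If $M(r_0)>0$, then $H>0$ on a maximal interval $(r_*,r_0]$. On it $e^{Cr^\e}(\mathcal N_k+1)$ is nondecreasing by \eqref{eq:Nprime}, for a suitable $C$. So $r(\log H)'=2\mathcal N_k$ is bounded above, which forces $r_*=0$.

(ii) On $[r_0,2R)$ put $\widehat H=H+M$ and, where $\widehat H>0$, $\widehat{\mathcal N}=D/\widehat H$. By \eqref{eq:HD},
$$
\widehat H'=\frac{2D}r+r^{n-1}H,\qquad D'\geq\frac{2D^2}{r\widehat H}-C(|D|+\widehat H).
$$
Therefore
\begin{equation}\label{eq:large}
\widehat{\mathcal N}'\geq-C(1+|\widehat{\mathcal N}|),\qquad(\log\widehat H)'\leq C(1+\widehat{\mathcal N}_+).
\end{equation}
Lemma \ref{l:moments} gives $M(2R)\leq C$, so $H(r_2)\leq C$ for some $r_2\in(3R/2,2R)$. Since $\int_R^{r_2}2D\,dr/r\leq H(r_2)$, there is $r_1\in(R,r_2)$ with $D(r_1)\leq C$. At this point $\widehat H\geq M_0$ and $\widehat{\mathcal N}\leq C/M_0$.

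Integrating \eqref{eq:large} backwards from $r_1$, we obtain an upper bound for $\widehat{\mathcal N}(r_0)$ and a positive lower bound for $\widehat H(r_0)$. As $M(r_0)\leq H(r_0)$, such bounds also hold for $\mathcal N_k(r_0)$ and $H(r_0)$. Part (i) completes the proof.
\end{pfn}

\section{An Agmon type decoupling estimate}\label{s:dec}

We return to $0\leq T\leq K$, $0<\ell\leq1$ and $O\in\mathcal O_\ell$, with $R=1$. No constant depends on $T$, $\ell$ or $O$. Set
\begin{align*}
m_k(t)&=\|F_k\|_{B_t}+\|F_k'\|_{B_t}+e^{-1/(4Kt)},\\
[G]_t^2&=\int_{B_t}\big(|G|^2+t^2|\nabla G|^2+t^2\langle G,\K G\rangle\big)\,dX.
\end{align*}
By Lemma \ref{l:moments}, $m_k(\ell)\leq C$.

\begin{Lemma}\label{l:neg}
Let $p$ be the constant $1$ or a fixed function in $C_c^\infty(\R)$. Let $G=\zeta(X)p(A_s/E)F$, where $E>0$ and $\zeta$ is real and Lipschitz with $|\zeta|\leq1$. Then, for $0<t\leq\ell$ and $\widetilde A\in\{A',A_s\}$,
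$$
t^2\int_{B_t}\langle G,\widetilde A_-G\rangle\leq\frac{2t}\ell\int_{B_t}\big(|G|^2+t^2|\nabla G|^2\big)+C_p\,t^2e^{-1/(2Kt)} .
$$
\end{Lemma}

\begin{pf}
We may assume $T>0$. Let $u$ be normalized in $L^2$ and supported in $B_1$. Then $a(u)^*a(u)\leq S^k$, so by Lemma \ref{l:moments}
$$
\|a(u)\varrho^{1/4}\|_{\mathfrak S_4}^4\leq\|\varrho^{1/4}S^k\varrho^{1/4}\|_{\mathfrak S_2}^2\leq\Tr(\varrho S^{2k})\leq C.
$$
By \eqref{eq:O}, $\|\varrho^{-1/4}O\varrho^{1/4}\|\leq e^{1/(4T\ell^2)}$. Hence $|a(u)O\varrho^{1/2}|_*\leq Ce^{1/(4T\ell^2)}$. The group $e^{i\tau A_s}$ preserves $|\cdot|_*$. By Fourier inversion, $p(A_s/E)$ increases $|\cdot|_*$ at most by a factor $C_p$.

Expand $G=\sum_ju_j\xi_j$ in an orthonormal basis of Neumann eigenfunctions of $B_t$, with eigenvalues $\lambda_j/t^2$. We have just shown that $|\xi_j|_*^2\leq C_pe^{1/(2T\ell^2)}$. Apply Lemma \ref{l:thermal} to $\xi_j$ with the parameter $\ell^{-2}+(1+\lambda_j)/(t\ell)$, and sum over $j$. The claim follows because
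$$
\sum_je^{-(1+\lambda_j)/(2Tt\ell)}\leq e^{-1/(2Kt)}\sum_je^{-\lambda_j/(2K)}.
$$
\end{pf}

\begin{Lemma}\label{l:cacc}
There is a uniform $\kappa_k\in(0,\frac12)$ such that, for $t\leq\kappa_k\ell$,
$$
[F_k]_t\leq3m_k(2t),\qquad\|F_k\|_{B_t}\leq\frac4{n-2}\,m_k(2t).
$$
\end{Lemma}

\begin{pf}
Let $\zeta=\min\{1,(2-|X|/t)_+\}$ and $G=\zeta F$. Testing \eqref{eq:F} with $\zeta^2F$ gives
$$
t^2\int|\nabla G|^2+\langle G,(V_k+\Phi+A)G\rangle\leq\|F\|_{B_{2t}}^2+\|F\|_{B_{2t}}\|F_k'\|_{B_{2t}}\leq m_k(2t)^2.
$$
If $t/\ell$ is small, \eqref{eq:coer} and Lemma \ref{l:neg} on $B_{2t}$ yield
$$
t^2\int\tfrac12|\nabla G|^2+\tfrac14\langle G,\K G\rangle\leq2m_k(2t)^2.
$$
This proves the first estimate. The second follows from Hardy's inequality in $\R^n$, whose constant is $(n-2)^2/4$.
\end{pf}

Let $\Pi_r$ be the orthogonal projection of $L^2(B_r)$ onto the closed span of the functions \eqref{eq:P}. Its range contains every $H^1(B_r)$-solution of $\mathcal L_ku=0$ with the required symmetry. Indeed, the coefficient of $\psi_i$ in such a solution is a combination of $|X|^{\gamma_{k,i}}$ and $|X|^{2-n-\gamma_{k,i}}$, and the second power has infinite energy.

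\begin{Proposition}\label{p:dec}
There is a uniform $\kappa>0$ with the following property. Let $\Lambda\geq2$, $0<2t\leq s\leq\kappa\ell$ and $r=t/\Lambda^2$. Then
\begin{equation}\label{eq:dec}
\|(1-\Pi_r)F_k\|_{B_r}^2\leq C\Lambda^{-4}m_k(r)^2+Ce^{-\Lambda}m_k(2t)^2+Cm_k(2t)\,\mathcal E,
\end{equation}
where $\mathcal E=(t^\e+t/s)\,m_k(2t)+m_{k+1}(4s)$.
\end{Proposition}

\begin{pf}
Take $\kappa=\frac12\min\{\kappa_k,\kappa_{k+1}\}$ and write $m=m_k(2t)$. We rewrite \eqref{eq:F} as
\begin{equation}\label{eq:frozen}
(\mathcal L_k+A_s)F=\mathcal R:=\ell^{-2}F_k'-\Big(V_k-\sum_{i<j}\frac g{|x_i-x_j|^2}\Big)F-(\Phi(X)-\Phi_s)F.
\end{equation}

\emph{Step 1: the remainder.} We claim that every test function $G$ supported in $\overline{B_t}$ satisfies
\begin{equation}\label{eq:R}
t^2\Big|\int\langle G,\mathcal R\rangle\Big|\leq C\mathcal E\,[G]_t .
\end{equation}
The first term of $\mathcal R$ contributes at most $(t/\ell)^2m[G]_t$. By \eqref{V}, \eqref{eq:hardy2} and Lemma \ref{l:cacc}, the second contributes at most $Ct^\e m[G]_t$.

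We split $\Phi(X)-\Phi_s$ into three parts. The part containing $w$ is bounded by $CS$, and $t^2S\leq Ct(1+t^2\K)$. Next, for $|y|>s$ and $|x|<t$,
$$
|v(x-y)-v(y)|\leq C\,\frac ts\,|y|^{-2}1_{\{|y|<2\}}.
$$
By \eqref{eq:hardy1}, these two parts contribute at most $C(t+t/s)m[G]_t$. The last part is
$$
\Phi^0(X)=\sum_{i\leq k}\ \sum_{|y_j|\leq s}v(x_i-y_j),\qquad 0\leq\Phi^0(X)\leq C(\K+1).
$$
By \eqref{eq:next}, \eqref{eq:hardy2} and Lemma \ref{l:cacc} for $k+1$ particles,
$$
\int_{B_t}\langle F,\Phi^0F\rangle\leq Cs^{-2}[F_{k+1}]_{2s}^2\leq Cs^{-2}m_{k+1}(4s)^2.
$$
Schwarz's inequality now gives \eqref{eq:R}.

Let $E=\Lambda^2/t^2$. Fix $p\in C_c^\infty(-2,2)$ with $0\leq p\leq1$ and $p=1$ on $[-1,1]$, and put $\mathsf p=p(A_s/E)$. This operator commutes with $\mathcal L_k+A_s$ and with $\Pi_r$. By \eqref{eq:KA} and Lemmas \ref{l:neg} and \ref{l:cacc},
\begin{equation}\label{eq:pF}
[\mathsf pF]_t+[\mathsf p^2F]_t\leq C\Lambda m.
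\end{equation}

\emph{Step 2: large energy transfer.} Let $F^h=(1-\mathsf p)F$. We use an exponential weight, as in \cite{Agm}:
$$
\omega=\big(e^{-\Lambda|X|/(2t)}-e^{-\Lambda/2}\big)_+,\qquad|\nabla\omega|^2\leq\tfrac E2(\omega^2+e^{-\Lambda})1_{B_t}.
$$
Test \eqref{eq:frozen} with $G=\omega^2(1-\mathsf p)^2F$. By \eqref{eq:pF}, $[G]_t\leq C\Lambda m$. Dropping the nonnegative form of $\mathcal L_k$ at $\omega F^h$, we get
$$
\int\omega^2\langle F^h,A_sF^h\rangle\leq\int|\nabla\omega|^2|F^h|^2+Ct^{-2}\Lambda m\mathcal E.
$$
The spectral theorem gives $\langle F^h,A_sF^h\rangle\geq E|F^h|^2-2\langle F,(A_s)_-F\rangle$. By Lemma \ref{l:neg},
$$
t^2\int_{B_t}\langle F,(A_s)_-F\rangle\leq C\frac t\ell m^2\leq Cm\mathcal E.
$$
Since $\omega\geq e^{-1/4}-e^{-1}$ on $B_r$, we conclude that
\begin{equation}\label{eq:high}
\|F^h\|_{B_r}^2\leq Ce^{-\Lambda}m^2+Cm\mathcal E .
\end{equation}

\emph{Step 3: small energy transfer.} Let $Y=(1-\Pi_r)\mathsf pF$, and let $\varphi\in H^1_0(B_r;\mathcal H)$ solve $\mathcal L_k\varphi=Y$. Denote by $\mathcal Q$ the form of $\mathcal L_k$ on $B_r$. Write $\mathsf pF$ as the sum of a function in $H^1_0(B_r;\mathcal H)$ and a solution $u$ of $\mathcal L_ku=0$. Both $\int\langle Y,u\rangle$ and $\mathcal Q(\varphi,u)$ vanish. Hence, by \eqref{eq:frozen},
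$$
\|Y\|_{B_r}^2=\int_{B_r}\langle Y,\mathsf pF\rangle=\mathcal Q(\varphi,\mathsf pF)=-\int\langle\varphi,A_s\mathsf pF\rangle+\int\langle\mathsf p\varphi,\mathcal R\rangle.
$$
The map $\mathsf pF\mapsto\varphi$ acts only on the variable $X$. Its norm in $L^2(B_r)$ is at most $Cr^2$, and the norm of its composition with $\nabla$ is at most $Cr$. It sends $\mathsf p^2F$ to $\mathsf p\varphi$, so \eqref{eq:pF} gives
$$
[\mathsf p\varphi]_t\leq C(tr+r^2\Lambda)m\leq Ct^2m.
$$
As $Er^2=\Lambda^{-2}$, \eqref{eq:R} yields $\|Y\|_{B_r}^2\leq C\Lambda^{-2}\|Y\|_{B_r}m_k(r)+Cm\mathcal E$. Together with \eqref{eq:high}, this proves \eqref{eq:dec}.
\end{pf}

\begin{Corollary}\label{c:gain}
For $0\leq\sigma<\sigma'$ put
$$
\beta=\frac{\sigma'-\sigma}{2\sigma'},\qquad\delta(\sigma,\sigma')=\frac{\min\{\e,\beta,\sigma'-\sigma\}}{8(1+\sigma)}.
$$
If $m_k(x\ell)\leq C_0x^\sigma$ and $m_{k+1}(x\ell)\leq C_0x^{\sigma'}$ for $0<x\leq1$, then
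$$
\|(1-\Pi_{x\ell})F_k\|_{B_{x\ell}}\leq Cx^{\sigma+\delta(\sigma,\sigma')}\qquad\text{for }0<x\leq1,
$$
where $C$ also depends on $C_0,\sigma,\sigma'$.
\end{Corollary}

\begin{pf}
It suffices to consider small $x$. Let $\delta=\delta(\sigma,\sigma')$, and use \eqref{eq:dec} with $t=\ell x^{1-\delta}$, $s=\ell x^{1-\beta}$ and $\Lambda=x^{-\delta/2}$. Up to an exponentially small term, the right hand side is at most
$$
Cx^{2\sigma}\big(x^{2\delta}+x^{\e/2-2\delta\sigma}+x^{\beta-\delta-2\delta\sigma}+x^{(\sigma'-\sigma)/2-\delta\sigma}\big)\leq Cx^{2\sigma+2\delta}.
$$
\end{pf}

\section{The blow-up argument}\label{s:blow}

Let $\sigma_{k,i}=\gamma_{k,i}+n/2$ and $\sigma_k=\sigma_{k,1}$. The $P_i$ are orthogonal on every ball $B_r$, and $\|P_i\|_{B_r}^2=r^{2\sigma_{k,i}}/(2\sigma_{k,i})$. By separation of variables, $2\sigma_k$ is the lowest eigenvalue of $\mathcal L_k+|X|^2$ in the given symmetry class, with eigenfunction $P_1e^{-|X|^2/2}$; compare \cite{NS}. Dropping the interaction of one particle with the others, we see that
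\begin{equation}\label{eq:sigma}
\sigma_{k+1}\geq\sigma_k+d/2.
\end{equation}

The following lemma is a version of Campanato's iteration \cite{Cam}.

\begin{Lemma}\label{l:iter}
Let $F$ be a Hilbert space valued function on $B_1$ with the required symmetry, and let $\tau>0$ differ from all $\sigma_{k,i}$. Assume that $\|F\|_{B_1}\leq C_0$ and $\|(1-\Pi_r)F\|_{B_r}\leq C_0r^\tau$ for $0<r\leq1$. Then there are vectors $G_i$ with $|G_i|\leq C_\tau C_0$ and
$$
\Big\|F-\sum_{\sigma_{k,i}<\tau}P_iG_i\Big\|_{B_r}\leq C_\tau C_0r^\tau\qquad\text{for }0<r\leq1.
$$
\end{Lemma}

\begin{pf}
We may take $C_0=1$. Let $u_j=\Pi_{2^{-j}}F$ for $j\geq0$ and $u_{-1}=0$. The norm of $u_j-u_{j-1}$ on $B_{2^{-j}}$ is at most $C2^{-j\tau}$. If $\sigma_{k,i}<\tau$, it follows that the coefficient of $P_i$ in $u_j$ converges to a vector $G_i$, with error at most $C2^{-j(\tau-\sigma_{k,i})}$.

Let $\tau'$ be the least $\sigma_{k,i}$ above $\tau$. For $J\geq j$, the remaining modes of $u_j-u_{j-1}$ have norm at most $C2^{-(J-j)\tau'}2^{-j\tau}$ on $B_{2^{-J}}$. The sum over $j\leq J$ is at most $C2^{-J\tau}$. This proves the claim for $r=2^{-J}$, and hence for all $r$.
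\end{pf}

\begin{Proposition}\label{p:fact}
There are uniform $\delta,C>0$ with the following property. For every equilibrium state with $T\leq K$ and $\Omega\supset b_2$, every $\ell\in(0,1]$ and every $O\in\mathcal O_\ell$, there are vectors $G_i(O)\in\mathcal H$ such that $|G_i(O)|\leq C\ell^{-\sigma_k}$ and
\begin{equation}\label{eq:fact}
\Big\|F_k-\sum_{\sigma_{k,i}=\sigma_k}P_i\,G_i(O)\Big\|_{B_{x\ell}}\leq Cx^{\sigma_k+\delta}\qquad\text{for }0<x\leq1.
\end{equation}
\end{Proposition}

\begin{pf}
Let $\overline m_k(x)$ be the supremum of $m_k(x\ell)$ over all admissible potentials, domains, states, $\ell$ and $O$. It is bounded on $(0,1]$. Let $\overline s_k\in[0,\infty]$ be the supremum of the $\sigma\geq0$ such that $\overline m_k(x)=O(x^\sigma)$. Lemma \ref{l:cacc}, applied to $O$ and to $O'$, gives
$$
\overline m_k(x)\leq\frac8{dk-2}\,\overline m_k(2x)+e^{-1/(4Kx)}\qquad\text{for }x\leq\kappa_k.
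$$
Thus $\overline s_k\geq\log_2\frac{dk-2}8$, and $\overline s_k\to\infty$ as $k\to\infty$.

We claim that $\overline s_k\geq\min\{\sigma_k,\overline s_{k+1}\}$. Suppose not, and fix $\sigma'\in(\overline s_k,\overline s_{k+1})$. Choose $\sigma\in[0,\overline s_k]$ with $\overline m_k(x)=O(x^\sigma)$ and $\sigma+\delta(\sigma,\sigma')>\overline s_k$. Then choose $\tau$ with
$$
\overline s_k<\tau<\min\{\sigma_k,\sigma+\delta(\sigma,\sigma')\}.
$$
By Corollary \ref{c:gain}, Lemma \ref{l:iter} applies to $\ell^{n/2}F_k(\ell\,\cdot)$, and the sum in its conclusion is empty. The same is true with $O'$ in place of $O$. Hence $\overline m_k(x)=O(x^\tau)$, a contradiction.

Iterating the claim and using \eqref{eq:sigma}, we get $\overline s_k\geq\min\{\sigma_k,\overline s_j\}$ for all $j>k$. Therefore $\overline s_k\geq\sigma_k$ for every $k$. We may now use Corollary \ref{c:gain} with $\sigma'=\sigma_k+1$ and $\sigma$ slightly below $\sigma_k$. Lemma \ref{l:iter}, with $\tau$ slightly above $\sigma_k$, gives \eqref{eq:fact}.
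\end{pf}

\begin{pfn}{Theorem \ref{t:main} (i)}
Take $O=1$ and $\ell=1$. By \eqref{eq:fact}, the function $\lambda^{-\gamma_{k,1}}F(\lambda\,\cdot)$ differs from $\sum_iP_iG_i(1)$ by at most $C\lambda^\delta$ in $L^2(B_1;\mathcal H)$. A kernel of the form $\langle G(X'),\widetilde G(X)\rangle$ has trace norm at most $\|G\|_{B_1}\|\widetilde G\|_{B_1}$. Hence \eqref{eq:main} holds with
\begin{equation}\label{eq:contact}
\mathcal C_{ij}=\langle G_j(1),G_i(1)\rangle .
\end{equation}
Along a convergent sequence of states these matrices have a convergent subsequence, so the estimate passes to the limit.
\end{pfn}

\begin{pfn}{Theorem \ref{t:ground}}
In this proof constants may depend on the limit state. For $j\geq k$ let $s_j$ be the supremum of the $\sigma$ such that $M_j(r)=O(r^{2\sigma})$. By Theorem \ref{t:main} (i), $s_j\geq\sigma_j$, so $s_j\to\infty$. If $M_j(R)=0$, then $s_j=\infty$.

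\emph{Step 1.} We show that $M_j(R)>0$ implies
\begin{equation}\label{eq:step1}
s_j<\infty,\qquad M_j(r)=O(r^{2s_j}),\qquad M_{j+1}(r)=o(r^{2s_j}).
\end{equation}
Theorem \ref{t:mono} applies, with $M_0=M_j(R)/2$, to all but finitely many of the approximating ground states. By Helly's theorem, along a subsequence their frequencies converge boundedly on $(0,r_0]$ to a function $\mathcal N$, and $e^{Cr^\e}(\mathcal N+1)$ is nondecreasing. Along a further subsequence their functions $H_j$ converge to a positive $H$ with $rH'=2\mathcal NH$ a.e. Since $rH_j(r)$ is nondecreasing, dominated convergence gives $M_j(r)=\int_0^rt^{dj-1}H\,dt$.

Let $\gamma=\mathcal N(0^+)\leq C'$. Then $\log H(r)/\log r\to2\gamma$. Moreover $\mathcal N(r)\geq\gamma-Cr^\e$, so that $H(r)\leq Cr^{2\gamma}$. Hence $s_j=\gamma+dj/2$, and the first two assertions in \eqref{eq:step1} hold.

Integrating \eqref{eq:Nprime} and using Fatou's lemma, we find
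$$
\int_0^{r_0}\frac{M_{j+1}(r)}{r^{2s_j+1}}\,dr\leq C\int_0^{r_0}\frac{M_{j+1}(r)}{r^{dj+1}H(r)}\,dr<\infty .
$$
As $M_{j+1}$ is nondecreasing, the third assertion follows.

\emph{Step 2.} Suppose that $s_j<s_{j+1}$. Using the square root of the restriction of $\Gamma_j$ to $B_1$, write $\Gamma_j(X,X')=\langle F_j(X'),F_j(X)\rangle$ there. For $O=1$ and $\ell=1$, all the terms of \eqref{eq:dec} depend continuously on the density matrices, because
$$
\|(1-\Pi_r)F_j\|_{B_r}^2=\Tr\big[(1_{B_r}-\Pi_r)\Gamma_j\big].
$$
So \eqref{eq:dec}, and with it Corollary \ref{c:gain}, holds for the limit state. Take $\sigma'\in(s_j,s_{j+1})$ and $\sigma$ slightly below $s_j$. Then Lemma \ref{l:iter} applies with some $\tau>s_j$ such that no $\sigma_{j,i}$ lies in $(s_j,\tau]$.

By the definition of $s_j$, the vectors $G_i$ with $\sigma_{j,i}<s_j$ vanish, while $\|F_j\|_{B_r}$ is not $O(r^\tau)$. Therefore $s_j$ is one of the $\sigma_{j,i}$, and
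\begin{equation}\label{eq:step2}
\Big\|F_j-\sum_{\sigma_{j,i}=s_j}P_iG_i\Big\|_{B_r}=O(r^\tau),\qquad\text{with some }G_i\neq0.
\end{equation}
In particular $r^{-2s_j}M_j(r)$ has a positive limit.

\emph{Step 3.} By Step 1, $s_k$ is finite and $s_{k+1}\geq s_k$. Suppose that equality holds. Since $s_j\to\infty$, there is a largest $j>k$ with $s_k=s_{k+1}=\dots=s_j$. By Step 1, $s_{j+1}>s_j$. Step 2 shows that $r^{-2s_j}M_j(r)$ has a positive limit. This contradicts the last assertion of \eqref{eq:step1} for the index $j-1$.

Thus $s_k<s_{k+1}$, and \eqref{eq:step2} holds for $j=k$. It gives \eqref{eq:main} with $\gamma=s_k-n/2\leq C'$ and with the nonzero Gram matrix of the $G_i$.
\end{pfn}

\begin{pfn}{Corollary \ref{c:bose}}
Suppose that the contacts of a sequence of such ground states tend to zero, and pass to a limit state. Then $M_k(R)\geq M_0$. By Theorem \ref{t:main} (i), the exponent given by Theorem \ref{t:ground} is larger than $\gamma_{k,1}$.

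For spinless bosons in a connected domain, the lowest eigenfunction in each $N$-particle sector is unique and nonnegative, up to a constant factor. Thus the kernels $\Gamma_k$ are nonnegative a.e., and so is the nonzero limit kernel in \eqref{eq:main}. Since $P_1$ can be chosen positive a.e., that kernel is not orthogonal to $P_1\otimes P_1$. Hence $\gamma=\gamma_{k,1}$, a contradiction.
\end{pfn}

\section{Positivity of the contact matrix}\label{s:pos}

Let $1/K\leq T\leq K$. The argument below is a quantitative use of the fact that thermal states are separating \cite{BR}. Write $\sigma=\sigma_k$, fix a unit vector $z=(z_i)$ indexed by $\{i:\sigma_{k,i}=\sigma\}$, and put
$$
P=\sum_iz_iP_i,\qquad G_P(O)=\sum_i\overline{z_i}\,G_i(O).
$$
By \eqref{eq:contact}, we have to bound $|G_P(1)|$ from below. All limits as $\ell\to0$ in this section are uniform in $z$, in the potentials and in the state.

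We first choose a profile of bounded energy. On functions $P(X)\varphi(|X|)$, the operator $\mathcal L_k$ acts as the Bessel operator $-\varphi''-\frac{2\sigma-1}r\varphi'$, which the Hankel transform diagonalizes. Let $\varphi$ have a smooth nonnegative Hankel transform with compact support in $(0,1)$, normalized so that $\varphi(0)=1$. Then $\varphi$ is real and continuous, and $\phi=P\varphi\in L^2(\R^n)$ has spectral support in $[0,1]$ for $\mathcal L_k$.

Let $h=-\Delta+V^v$ act on the functions in $L^2(\R^n)$ with the required symmetry. Let $\mathcal X_\ell$ be the spectral subspace of $\ell^2h$ for $[0,2]$. By \eqref{V},
$$
\big|\ell^2v(\ell x)-g|x|^{-2}\big|\leq C\ell^\e(1+|x|^{-2}).
$$
So, after rescaling, $\ell^2h$ converges to $\mathcal L_k$ in the norm resolvent sense. Hence there are $\phi_\ell\in\mathcal X_\ell$ such that
\begin{equation}\label{eq:profile}
\|\phi_\ell-\ell^{-n/2}\phi(\cdot/\ell)\|_{L^2}\to0\qquad\text{as }\ell\to0.
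\end{equation}

We insert this profile into an empty ball of radius $\rho=\sqrt\ell$. Take smooth functions with values in $[0,1]$ as follows: a radial $\zeta_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, a function $\zeta_1\in C_c^\infty(b_3)$ equal to $1$ on $b_2$, and $\zeta_2\in C_c^\infty(-1,1)$ with $\zeta_2(0)=1$. Define
$$
\zeta=\zeta_0(\cdot/\rho),\qquad\chi=\zeta_2\Big(\sum_j\zeta_1(y_j/\rho)^2\Big),\qquad\mathcal Ju=a(\zeta u)^*\chi\varrho^{1/2}.
$$
The factor $\chi$ vanishes if there is a particle in $b_{2\rho}$. Therefore, for $u,u'$ with the required symmetry,
\begin{equation}\label{eq:iso}
\chi\,a(\zeta u)\,a(\zeta u')^*\chi=k!\,\langle\zeta u,\zeta u'\rangle\,\chi^2 .
\end{equation}
Also $\chi=1$ if $b_{3\rho}$ is empty. By \eqref{eq:hardy1} and Lemma \ref{l:moments}, $\Tr(\varrho\chi^2)\geq1-C\rho^2$.

\begin{Lemma}\label{l:insert}
There are a uniform $C_2$ and operators $O_\ell\in\mathcal O_{\ell/5}$ such that
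$$
|C_2O_\ell\varrho^{1/2}-\mathcal J\phi_\ell|\leq C\ell^{1/2}.
$$
\end{Lemma}

\begin{pf}
Let $u\in\mathcal X_\ell$ with $\|u\|=1$. The inserted particles and the other ones occupy disjoint regions. Thus $A\mathcal Ju-\mathcal Jhu$ is the image, under $\sqrt{k!}$ times an isometry, of the $\mathcal H$-valued function
$$
\big([-\Delta,\zeta]u\big)\,\chi\varrho^{1/2}+\zeta u\,\big(V_k-V^v+\Phi(X)\big)\chi\varrho^{1/2}+\zeta u\,[\HH,\chi]\varrho^{1/2}.
$$
Since $\|\nabla u\|\leq\sqrt2/\ell$, the first term has norm at most $C/(\rho\ell)$. On the support of the second, $|V_k-V^v+\Phi|\leq C(1+\rho^{-2}S)$. In the third, $|\nabla\chi|\leq C/\rho$ and $|\Delta\chi|\leq C\rho^{-2}S$, and only particles in $b_{3\rho}$ are differentiated. By Lemma \ref{l:moments}, the last two terms have norm at most $C\rho^{-2}$. Consequently
$$
\ell^2|A\mathcal Ju-\mathcal Jhu|\leq C\ell^{1/2}.
$$
The space $\mathcal X_\ell$ is invariant under $h$, so Duhamel's formula gives
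$$
|e^{i\tau\ell^2A}\mathcal J\phi_\ell-\mathcal Je^{i\tau\ell^2h}\phi_\ell|\leq C|\tau|\ell^{1/2}.
$$
Fix $f\in C_c^\infty(-4,4)$ equal to $1$ on $[0,2]$, and write $f(t)=\int\widehat f(\tau)e^{i\tau t}\,d\tau$. Then $|f(\ell^2A)\mathcal J\phi_\ell-\mathcal J\phi_\ell|\leq C\ell^{1/2}$. Moreover $f(\ell^2A)\mathcal J\phi_\ell=\widetilde O\varrho^{1/2}$, where
$$
\widetilde O=\int\widehat f(\tau)\,e^{i\tau\ell^2\HH}a(\zeta\phi_\ell)^*\chi\,e^{-i\tau\ell^2\HH}\,d\tau .
$$
By \eqref{eq:iso}, $\|a(\zeta\phi_\ell)^*\chi\|\leq C$. Hence the $j$-fold commutator of $\widetilde O$ with $\HH$ has norm at most $C\ell^{-2j}\|\widehat f^{(j)}\|_{L^1}\leq C_2(5/\ell^2)^j$. We take $O_\ell=\widetilde O/C_2$.
\end{pf}

\begin{pfn}{Theorem \ref{t:main} (ii)}
Fix $x\in(0,1/5)$ so small that $\varphi\geq\frac12$ on $[0,x]$, and let
$$
u=\ell^{-n/2}P(\cdot/\ell)1_{B_{x\ell}},\qquad\|u\|^2=\frac{x^{2\sigma}}{2\sigma}.
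$$
Then $\zeta u=u$. By Lemma \ref{l:insert}, \eqref{eq:iso} and \eqref{eq:profile},
$$
C_2\langle\mathcal Ju,O_\ell\varrho^{1/2}\rangle\longrightarrow k!\int_{B_x}|P|^2\varphi\,dX\geq\tfrac12\|u\|^2\qquad\text{as }\ell\to0.
$$
On the other hand, let $F(X)=a(X)O_\ell\varrho^{1/2}$. Since $P=\ell^\sigma u$ on $B_{x\ell}$, Proposition \ref{p:fact} at the scale $\ell/5$ gives
$$
|\langle\mathcal Ju,O_\ell\varrho^{1/2}\rangle|=\Big|\Big\langle\chi\varrho^{1/2},\int\overline uF\Big\rangle\Big|\leq\big(\ell^\sigma|G_P(O_\ell)|+Cx^\delta\big)\|u\|^2 .
$$
The constant $C$ does not depend on $x$ or $\ell$. We may therefore fix first $x$ and then $\ell$, both uniform, in such a way that $|G_P(O_\ell)|\geq\ell^{-\sigma}/(4C_2)$.

Finally, $F(X)=\big(a(X)\varrho^{1/2}\big)\big(\varrho^{-1/2}O_\ell\varrho^{1/2}\big)$. By \eqref{eq:O}, the second factor has norm at most $e^{25K/(2\ell^2)}$. The coefficients in \eqref{eq:fact} are unique, so
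$$
G_P(O_\ell)=G_P(1)\,\varrho^{-1/2}O_\ell\varrho^{1/2}.
$$
Hence $\sum_{i,j}\overline{z_i}\,\mathcal C_{ij}z_j=|G_P(1)|^2$ is bounded below by a uniform positive constant. This bound is inherited by limit states.
\end{pfn}

\end{document}
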